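\documentclass[twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Universality in symbolic dynamics]{A short proof of the universality theorems in multidimensional symbolic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochman proved that some effective $\Z$-system factors onto all the others, that for $d\geq3$ some $d$-dimensional shift of finite type is likewise universal for one-dimensional subactions, and that both statements fail for actions of $\Z^k$, $k\geq2$. The known proofs rest on two substantial results, Berger's undecidability theorem and Hochman's simulation theorem. We give a short proof which assumes neither. Both are replaced by one elementary construction, in which each row and each column of the plane carries a single cell of the space-time diagram of a Turing machine.
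\end{abstract}

\maketitle

\section{Introduction}

\subsection{Universality for shifts of finite type}

Factor maps order any class of dynamical systems, and one of the first things to ask about this order is whether it has a greatest element. A member of the class which factors onto all the others is called \emph{universal}. This note concerns universality in two classes of systems that have finite descriptions.

A $\Z^d$ \emph{shift of finite type} (SFT) is the set of colorings of $\Z^d$, by a finite alphabet, which avoid a given finite list of finite patterns. Its $\Z^k$-\emph{subaction} is the action on it of the translations in the first $k$ coordinates. A $\Z^d$-SFT is \emph{$(d,k)$-universal} if its $\Z^k$-subaction factors onto that of every non-empty $\Z^d$-SFT. An \emph{effective $\Z^k$-system} is a non-empty subshift over the Cantor set whose complement is the union of a computable list of cylinders. Hochman \cite{H09b} proved the following two theorems.

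\begin{thm}\label{thm:positive}
There is a universal effective $\Z$-system, and for each $d\geq3$ there is a $(d,1)$-universal SFT.
\end{thm}

\begin{thm}\label{thm:negative}
For $k\geq2$ there is no universal effective $\Z^k$-system, and for $d\geq k\geq2$ there is no $(d,k)$-universal SFT.
\end{thm}

Our purpose is to prove both from first principles. Apart from compactness and the Chinese remainder theorem, we use only the basic theory of Turing machines, including Turing's theorem that the machines which run forever on a blank tape cannot be recursively enumerated.

\subsection{Earlier proofs}

In \cite{H09b} each theorem is reduced to a deep result about tilings. The universal SFT comes from the simulation theorem of \cite{H09a}, by which every effective $\Z$-system is a factor of a subaction of a $\Z^3$-SFT. Theorem \ref{thm:negative} comes from Berger's theorem \cite{B66} that emptiness of $\Z^2$-SFTs is undecidable. Barbieri and Poirier \cite{BP25} carried the reductions over to finitely generated groups with decidable word problem, showing that a universal effective system exists exactly when emptiness of SFTs is decidable. In particular Theorem \ref{thm:negative} implies Berger's theorem, so to quote the latter is to quote the main difficulty.

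Almost all of the work thus lies in these two results. The classical constructions \cite{B66,R71,H09a,AS13} build a hierarchy of ever larger finite regions and run a separate computation in each. They must keep the computations from interfering and, for simulation, supply them with consistent data. The method of \cite{DRS12} uses instead a self-referential tile set containing a universal machine. Kari's proof of Berger's theorem \cite{K07} relies on Hooper's theorem about immortal Turing machines. See \cite{JV20} for a survey of the proofs of Berger's theorem.

Here both results are replaced by a single construction in which a plane holds just one computation. Four local rules give each row and column a level, which behaves like a $p$-adic valuation. Using $p=2$ and $p=3$ together gives it an address $(a,b)\in\N^2$, and we write cell $(a,b)$ of a space-time diagram along the whole line. Since every row meets every column, neighboring cells can be compared at a crossing, and no signals have to be routed.

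The closest precedent is the proof of Berger's theorem by Aanderaa and Lewis \cite{AL74}, to whom the idea of addressing a quadrant by two valuations is due; see also \cite{JV20} and the Sudoku puzzles of Greenfeld and Tao \cite{GT23}. In those works the valuations are extracted from Toeplitz sequences for sufficiently large primes. Hierarchies of rows and columns go back to Robinson \cite{R71}; ours is close in spirit to Levin's $2$-adic account \cite{L05}, and such hierarchies can also be obtained from the general theorem of Mozes \cite{M89}. What we contribute is the set of rules in section \ref{sec:rulers}, which works in every base and is verified by one short induction, together with its use to obtain both theorems at once. The remaining ideas are not new. The coding of a machine by a quadrant tiling is Wang's \cite{W63}. The product and the stacking of planes in section \ref{sec:positive}, and the enumeration of maps in section \ref{sec:negative}, are Hochman's \cite{H09a,H09b}. We prove all of these steps, in shortened form.

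\subsection*{Organization}

Section \ref{sec:definitions} fixes notation and section \ref{sec:computation} contains the construction. Theorems \ref{thm:positive} and \ref{thm:negative} are deduced in sections \ref{sec:positive} and \ref{sec:negative}. Section \ref{sec:problems} records the remaining case.

\section{Definitions and notation}\label{sec:definitions}

Let $\N=\{0,1,2,\ldots\}$. Translations are written $(T^ux)(v)=x(u+v)$, and $T=T^1$ in dimension one. A \emph{factor map} is a continuous equivariant surjection. We abbreviate ``recursively enumerable'' to RE.

Let $K=\{0,1\}^{\N}$ and $\Omega_k=K^{\Z^k}$, so that a point of $\Omega_k$ is an array of bits indexed by $\Z^k\times\N$. A \emph{cylinder} is a set defined by prescribing finitely many bits. Inclusion between finite unions of cylinders is decidable. An effective $\Z^k$-system is, up to isomorphism, a non-empty shift-invariant set $X\subseteq\Omega_k$ whose complement is the union of an RE family of cylinders.

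The $\Z^k$-subaction\footnote{Using another subgroup $H\cong\Z^k$ changes nothing. In a suitable basis $H=m_1\Z\times\cdots\times m_k\Z\times\{0\}$. Grouping sites into blocks turns the $H$-subaction of an SFT into the standard subaction of another. Conversely, stretching the forbidden patterns of an SFT $Y$ by the factors $m_i$ gives an SFT whose $H$-subaction is a finite power of the standard subaction of $Y$. So one class has a universal member if and only if the other does.} of a non-empty $\Z^d$-SFT is effective. Indeed, code the symbols by binary words of equal length, and list the bits in each slice $\{u\}\times\Z^{d-k}$ in a fixed computable order, padding with zeros if $k=d$. This embeds the subaction in $\Omega_k$. A point lies outside the image exactly when it shows an invalid code word, non-zero padding or a forbidden pattern, and the corresponding cylinders can be listed.

\section{Computation in shifts of finite type}\label{sec:computation}

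\subsection{Rulers}\label{sec:rulers}

A \emph{line} is a row or a column of $\Z^2$, traversed in the increasing direction. Fix an integer $p\geq2$. For $t\in\Z/p^2\Z$ let $\nu(t)$ be the largest $e\in\{0,1,2\}$ such that $p^e$ divides $t$.

A \emph{$p$-ruler} consists of the following data. Every $p$-th column and every $p$-th row is \emph{marked}. Each line $\ell$ has a \emph{label} $\lambda(\ell)\in\Z/p^2\Z$. At its crossing with a perpendicular line $\ell'$, the line $\ell$ has a \emph{counter} $c(\ell,\ell')\in\Z/p^2\Z$ and gives $\ell'$ a \emph{weight} $w(\ell,\ell')\in\{-1,0,1,2\}$. We impose four rules.
\begin{enumerate}
\item[(R1)] $w(\ell,\ell')+w(\ell',\ell)=1$.
\item[(R2)] An unmarked column gives weight $2$ to the marked rows and weight $1$ to the unmarked rows.
\item[(R3)] Let $\ell$ be a row or a marked column. If $w(\ell,\ell')=-1$, the counter of $\ell$ has the same value at $\ell'$ as at the preceding site. Otherwise it is greater by $1$, and $w(\ell,\ell')=\nu(c(\ell,\ell'))$.
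\item[(R4)] If $w(\ell,\ell')=0$ then $c(\ell,\ell')=\lambda(\ell')$.
\end{enumerate}
The $p$-rulers form a $\Z^2$-SFT: the marks are enforced by coordinates modulo $p$, each label is repeated at every site of its line, and each rule involves one site or two adjacent sites.

The picture to keep in mind is that row $j$ gives column $i$ the weight $v_p(i)-v_p(j)$, truncated to $[-1,2]$, where $v_p$ is the $p$-adic valuation. To say this without an origin, define a \emph{hierarchy} to be a sequence $P_0,P_1,P_2,\ldots$ in which $P_0$ is the set of all columns, $P_1$ is the set of all rows, and $P_{m+2}$ consists of every $p$-th line of $P_m$. The lines of $P_m\setminus P_{m+2}$ have \emph{rank} $m$, and any remaining line has rank $\infty$. Finite ranks are even for columns and odd for rows.

\begin{lem}\label{lem:ruler}
Every $p$-ruler determines a hierarchy, with $P_2\cup P_3$ the set of marked lines, such that for each line $\ell$ of finite rank $m$,
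\begin{equation}\label{eq:weights}
w(\ell,\ell')=\begin{cases}
-1&\text{if }\rank\ell'\leq m-3,\\
\phantom{-}0&\text{if }\rank\ell'=m-1,\\
\phantom{-}1&\text{if }\rank\ell'=m+1,\\
\phantom{-}2&\text{if }\rank\ell'\geq m+3.
\end{cases}
\end{equation}
Each $P_m$ is a locally constant function of the ruler. There is a $p$-ruler in which every line has finite rank.
\end{lem}

\begin{proof}
Let $P_2$ and $P_3$ be the marked columns and the marked rows. For $m=0$, \eqref{eq:weights} is (R2). Let $m\geq1$, and suppose that $P_0,\ldots,P_{m+2}$ have been defined and that \eqref{eq:weights} holds for ranks less than $m$.

Let $\ell$ have rank $m$. By (R1) and the induction hypothesis, $\ell$ gives weight $-1$ to the crossing lines of rank at most $m-3$, and weight $0$ to those of rank $m-1$. So its counter can change only at lines of $P_{m-1}$. These come in runs of $p-1$ lines of rank $m-1$, separated by single lines of $P_{m+1}$. Along a run the counter takes $p-1$ consecutive values, none divisible by $p$. Modulo $p$ they must be $1,\ldots,p-1$. As the next run again begins with $1$, the counter must increase at the separating line too. Hence it numbers all the lines of $P_{m-1}$ consecutively modulo $p^2$, and the multiples of $p$ fall on $P_{m+1}$.

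By (R4) this numbering is determined by the label of any one line of rank $m-1$, so it is the same for all $\ell$ of rank $m$. Let $P_{m+3}$ be the set of lines numbered $0$. It consists of every $p$-th line of $P_{m+1}$, and the equation $w=\nu(c)$ gives the last two cases of \eqref{eq:weights}. This completes the induction. Each step reads only one more label, so each $P_m$ is locally constant.

For the last statement, choose a hierarchy in which each $P_{m+2}$ omits a line of $P_m$ nearest to the origin. Then all ranks are finite. Mark $P_2\cup P_3$ and define the weights by \eqref{eq:weights}, so that (R1) and (R2) hold. For each $m\geq1$, number the lines of $P_{m-1}$ consecutively modulo $p^2$, with $0$ on $P_{m+3}$. Use these numbers as the labels of the lines of rank $m-1$, and as the counter of every line of rank $m$, held constant between successive lines of $P_{m-1}$. Give the unmarked columns counter $0$. Then (R3) and (R4) hold.
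\end{proof}

The \emph{level} of a line of rank $m$ is $\lfloor m/2\rfloor$; thus level $0$ means unmarked. For every $n\in\N$ we have:
\begin{enumerate}
\item[(L1)] The columns of level $n$ form a non-empty union of residue classes modulo $p^{n+1}$, and so do the rows of level $n$.
\item[(L2)] A row of level $n$ gives weight $0$ exactly to the columns of level $n$, and weight $1$ exactly to the columns of level $n+1$.
\end{enumerate}

\subsection{Tilings of the quadrant}

A \emph{quadrant problem} $Q$ consists of a finite set $A$ of tiles, relations $H,V\subseteq A^2$, and sets $A_{\rm left},A_{\rm bottom}\subseteq A$. A \emph{solution} is a map $\tau:\N^2\to A$ such that, for all $a,b\in\N$,
\begin{gather*}
(\tau(a,b),\tau(a+1,b))\in H,\qquad(\tau(a,b),\tau(a,b+1))\in V,\\
\tau(0,b)\in A_{\rm left},\qquad\tau(a,0)\in A_{\rm bottom}.
\end{gather*}

We define a $\Z^2$-SFT $Y_Q$, whose forbidden patterns are computable from $Q$. A point consists of a $2$-ruler, a $3$-ruler, and a tile $t(\ell)\in A$ written along each line $\ell$. For a row $\ell$ and a column $\ell'$, let $\mathbf w$ be the pair of weights that $\ell$ gives $\ell'$ in the two rulers. We require:
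\begin{enumerate}
\item[(Q1)] If $\mathbf w=(0,0)$ then $t(\ell)=t(\ell')$.
\item[(Q2)] If $\mathbf w=(1,0)$ then $(t(\ell),t(\ell'))\in H$. If $\mathbf w=(0,1)$ then $(t(\ell),t(\ell'))\in V$.
\item[(Q3)] If $\ell'$ is unmarked in the $2$-ruler then $t(\ell')\in A_{\rm left}$. If it is unmarked in the $3$-ruler then $t(\ell')\in A_{\rm bottom}$.
\end{enumerate}
The \emph{address} of a line is the pair of its levels in the two rulers.

\begin{lem}\label{lem:quadrant}
In a point $y\in Y_Q$, all lines with address $(a,b)\in\N^2$ carry the same tile $\tau_y(a,b)$, and $y\mapsto\tau_y$ is a continuous map onto the set of solutions of $Q$. Every solution has a preimage with any prescribed pair of rulers in which all ranks are finite.
\end{lem}

\begin{proof}
By (L1) and the Chinese remainder theorem, each $(a,b)\in\N^2$ is the address of some row and of some column. By (L2), a row with address $(a,b)$ has $\mathbf w=(0,0)$, $(1,0)$, $(0,1)$ exactly at the columns with address $(a,b)$, $(a+1,b)$, $(a,b+1)$, respectively. So $\tau_y$ is well defined by (Q1), and is a solution by (Q2) and (Q3). A column with address $(a,b)$ keeps this address in all points near $y$, which gives continuity.

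Conversely, given a solution $\tau$ and two rulers with all ranks finite, write $\tau(a,b)$ on each line with address $(a,b)$. By the same description of $\mathbf w$, this satisfies (Q1)--(Q3).
\end{proof}

\subsection{Turing machines}

Let $M$ be a deterministic Turing machine with tape cells indexed by $\N$. It starts at cell $0$, where an attempt to move left leaves the head in place. Its input is a sequence in $B^{\N}$ filling the tape, for a specified subset $B$ of the tape alphabet. The \emph{content} of a cell is its symbol, together with the state if the head is there. Give a fictitious cell $-1$ the content $\#$. The contents of three adjacent cells then determine the next content of the middle one.

Define a quadrant problem as follows. The tiles are the triples of contents which show no halting state and have $\#$ at most in the first place. The relation $H$ says that the last two entries of the left tile are the first two of the right tile. The relation $V$ says that the middle entry of the upper tile is the one determined by the lower tile. The tiles in $A_{\rm left}$ are those beginning with $\#$. The tiles in $A_{\rm bottom}$ are those whose middle entry is a symbol of $B$, with the initial state if the first entry is $\#$ and with no state otherwise.

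The bottom row of a solution spells out an input. By induction on $b$, the tile at $(a,b)$ lists the contents of cells $a-1,a,a+1$ after $b$ steps on that input. So the solutions are precisely the non-halting runs of $M$. We write $Y_M$ for the associated SFT. By Lemma \ref{lem:quadrant}, reading off the input maps $Y_M$ continuously onto the set of inputs on which $M$ runs forever.

\section{Universal effective $\Z$-systems}\label{sec:positive}

In this section we prove Theorem \ref{thm:positive}. We begin with the form of the simulation theorem that it requires.

\begin{lem}\label{lem:simulation}
For $d\geq3$, every effective $\Z$-system $X$ is a factor of the $\Z$-subaction of a $\Z^d$-SFT.
\end{lem}

\begin{proof}
We may take $d=3$, since configurations can be required to be constant in any further directions. Using a computable bijection $\Z\times\N\to\N$, regard a pair $(x,x')\in\Omega_1\times\Omega_1$ as a sequence over $B=\{0,1\}^2$. The pairs with $x\notin X$ or $x'\neq Tx$ form the union of an RE family of cylinders. Let $M$ be a machine which lists these cylinders on a scratch track and halts on finding one that contains its input. The inputs on which $M$ runs forever are the pairs $(x,Tx)$ with $x\in X$.

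Let $W$ be the set of sequences $(y_n)_{n\in\Z}$ in $Y_M$ such that, for all $n$,
\begin{itemize}
\item $y_n$ and $y_{n+1}$ have the same rulers;
\item on each column unmarked in the $3$-ruler, the second bit of the input symbol in $y_n$ equals the first bit of the input symbol in $y_{n+1}$.
\end{itemize}
Here the input symbol is the element of $B$ in the middle of the column's tile, which lies in $A_{\rm bottom}$ by (Q3). These conditions are local, so $W$ is a $\Z^3$-SFT, with $n$ as the first coordinate.

Let $(x_n,Tx_n)$ be the input of $y_n$. The second condition, applied to the columns with addresses $(a,0)$, gives $x_{n+1}=Tx_n$. Hence $(y_n)\mapsto x_0$ is a continuous equivariant map $W\to X$. To see that it is onto, let $x\in X$, fix two rulers with all ranks finite, and use Lemma \ref{lem:quadrant} to choose $y_n$ with these rulers and with input $(T^nx,T^{n+1}x)$. Every column unmarked in the $3$-ruler now has an address $(a,0)$ with $a\in\N$, so $(y_n)\in W$.
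\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Enumerate the algorithms that list cylinders of $\Omega_1$. Let $C_{e,s}$ be the union of the cylinders listed by the $e$-th algorithm in its first $s$ steps, and put
\[
X_{e,s}=\{x\in\Omega_1: T^nx\notin C_{e,s}\text{ for all }n\in\Z\},\qquad
G=\{(e,s):X_{e,s}\neq\emptyset\}.
\]
The compact invariant sets $X_{e,s}$ decrease with $s$, starting from $X_{e,0}=\Omega_1$. Every effective $\Z$-system equals $\bigcap_sX_{e,s}$ for some $e$.

The set $G$ is RE. Indeed, compute $r$ such that $C_{e,s}$ involves only the bits in $[-r,r]\times[0,r]$. Ignoring the bits of each symbol beyond the $r$-th, $X_{e,s}$ is a set of sequences over a finite alphabet, defined by a condition on words of length $2r+1$. In any such sequence some word of this length occurs twice, and repeating the stretch from one occurrence to the other gives a periodic sequence that also satisfies the condition. So it suffices to search for a periodic one.

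Now let
\[
U=\{(x_e)_{e\in\N}\in\Omega_1^{\N}: x_e\in X_{e,s}\text{ for all }(e,s)\in G\}.
\]
This is the product of the sets $U_e=\bigcap_{s:(e,s)\in G}X_{e,s}$, which are non-empty by compactness. So $U$ projects onto each $U_e$, and every effective $\Z$-system is one of these. A computable bijection $\N^2\to\N$ identifies $K^{\N}$ with $K$, and hence $\Omega_1^{\N}$ with $\Omega_1$, equivariantly. The complement of $U$ is the union of the sets $\{T^nx_e\in C_{e,s}\}$ over $n\in\Z$ and $(e,s)\in G$, and so is an RE union of cylinders. Thus $U$ is a universal effective $\Z$-system.

For $d\geq3$, Lemma \ref{lem:simulation} gives a $\Z^d$-SFT whose $\Z$-subaction factors onto $U$. Since subactions of non-empty SFTs are effective, this SFT is $(d,1)$-universal.
\end{proof}

\section{Nonexistence of universal SFTs}\label{sec:negative}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
Let $d\geq k\geq2$ and let $X\subseteq\Omega_k$ be an effective system. We find a non-empty $\Z^d$-SFT whose $\Z^k$-subaction is not a factor of $X$. Since such subactions are themselves effective, this proves both assertions.

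Consider machines $M$ whose only input is the blank tape, so that $Y_M\neq\emptyset$ if and only if $M$ runs forever. Let $S$ be the set of those $M$ for which there is a continuous map $X\to Y_M$ commuting with the translations in the first two coordinates. We claim that $S$ is RE.

Let $\Sigma$ be the alphabet of $Y_M$. By uniform continuity, any such map is the restriction to $X$ of a map
\[
\hat f:\Omega_k\to\Sigma^{\Z^2},\qquad\hat f(x)(u)=f(T^ux),
\]
where $f:\Omega_k\to\Sigma$ depends on finitely many bits. Let $D_f$ be the set of $x$ such that $\hat f(x)$ shows a forbidden pattern of $Y_M$ at the origin. It is a finite union of cylinders, computable from $f$ and $M$. As $X$ is invariant, $\hat f(X)\subseteq Y_M$ if and only if $D_f\cap X=\emptyset$. By compactness this holds if and only if $D_f$ is covered by finitely many of the cylinders listed for the complement of $X$. Searching for $f$ and such a cover proves the claim.

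Since $X\neq\emptyset$, every machine in $S$ runs forever. The set of all machines that run forever is not RE, so it contains some $M\notin S$. Extend the points of $Y_M$ to $\Z^d$, constantly in the last $d-2$ coordinates. The result is a non-empty $\Z^d$-SFT, and a factor map from $X$ onto its $\Z^k$-subaction would put $M$ in $S$.
\end{proof}

\section{Open Problems}\label{sec:problems}

Lemma \ref{lem:simulation} is false for $d=2$, by an observation of Jeandel reported in \cite[Section 8]{DRS10}. The method therefore leaves untouched the following question from \cite{H09b}, to which we do not know the answer.

\begin{problem*}
Is there a $(2,1)$-universal SFT?
\end{problem*}

\end{document}
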